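\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
 \newtheorem{thm}{Theorem}[section]
 \newtheorem{lem}[thm]{Lemma}
 \newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
 \newtheorem{defn}{Definition}[section]
\theoremstyle{remark}
 \newtheorem{rem}{Remark}[section]
 \newtheorem{ex}{Example}[section]

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\fa}{\mathfrak a}
\newcommand{\D}{\mathbf D}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\ext}{\operatorname{ext}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\RHom}{\mathbf R\!\operatorname{Hom}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\NS}{\operatorname{NS}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\td}{\operatorname{td}}
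\newcommand{\tr}{\operatorname{tr}}
\newcommand{\disc}{\operatorname{disc}}
\newcommand{\Hilb}{\operatorname{Hilb}}
\newcommand{\Spl}{\operatorname{Spl}}
\newcommand{\Stab}{\operatorname{Stab}}
\newcommand{\im}{\operatorname{Im}}

\numberwithin{equation}{section}
\begin{document}

\title{Compact moduli spaces of simple complexes on abelian surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14D20, 14J42, 14F08}
\maketitle

\section{Introduction}

Let $X$ be an abelian surface over $\C$, $\widehat X$ its dual, and $\D(X)$ the
bounded derived category of coherent sheaves on $X$. The group $H^{ev}(X,\Z)$
with the pairing $\langle x,y\rangle=-\int_X x^\vee y$ is the Mukai lattice of
$X$. An object $E\in\D(X)$ has a Mukai vector $v(E)=\ch(E)$. We write Mukai
vectors as $r+\xi+a\omega$, where $\omega$ is the class of a point.

Assume that $v$ is primitive and positive, that $\langle v^2\rangle=2n>0$, and
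that $H$ is a general ample divisor. Then the moduli space $M_H(v)$ of Gieseker
stable sheaves is a projective symplectic manifold. Its structure was determined
by Yoshioka \cite[Thm. 0.1, 0.2]{Y1}. The determinants of a sheaf and of its
Fourier--Mukai transform give the albanese map
$\fa_v:M_H(v)\to X\times\widehat X$, and $M_H(v)$ is deformation equivalent to
$\widehat X\times\Hilb^n_X$. For $n\ge3$, a fiber of $\fa_v$ is deformation
equivalent to the generalized Kummer variety $K_{n-1}$, and Mukai's homomorphism
$\theta_v$ identifies its second cohomology with $v^\perp$.

These results were later extended to stable twisted sheaves (\cite{Y2},
\cite[App. A]{DMMN}) and to Bridgeland stable objects (\cite{MYY}, \cite{Y3},
and \cite{BM1} for K3 surfaces). Perego and Rapagnetta \cite{PR} treated the
singular spaces of semi-stable sheaves with non-primitive Mukai vector. Each of
these works starts from a notion of stability. The symplectic structure, however,
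exists on a much larger space.

\begin{defn}
An object $E\in\D(X)$ is {\it simple}, if $\Hom(E,E)=\C$ and $\Ext^i(E,E)=0$ for
$i<0$. Let $\Spl(v)$ be the moduli space of simple objects with Mukai vector $v$.
A {\it compact moduli space of simple objects} is a non-empty connected open
subspace $M\subset\Spl(v)$ which is proper over $\C$.
\end{defn}

By Mukai \cite{Mu1} and Inaba \cite{I}, $\Spl(v)$ is a smooth symplectic
algebraic space. It is in general not separated, and different choices of $M$
give different compact symplectic manifolds. One may ask whether a choice which
does not come from stability can produce a new deformation type. In this paper we
show that it cannot. The conclusions of Yoshioka's theorems follow from
compactness alone.

\begin{thm}\label{thm:deform}
Let $X$ be an abelian surface and $v$ a Mukai vector with
$\langle v^2\rangle=2n>0$. Let $M\subset\Spl(v)$ be a compact moduli space of
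simple objects.
\begin{enumerate}
\item[(1)] $v$ is primitive.
\item[(2)] $\fa_v:M\to X\times\widehat X$ is the albanese map. It is a
holomorphic fiber bundle.
\item[(3)] $M$ is deformation equivalent to $\widehat X\times\Hilb_X^n$.
\item[(4)] There is a Bridgeland stability condition $\sigma$ such that a general
member of $M$ is $\sigma$-stable. In particular, $M$ is birational to the moduli
space $M_\sigma(v)$.
\end{enumerate}
\end{thm}

\begin{thm}\label{thm:period}
Keep the assumptions of Theorem \ref{thm:deform}, and assume that $n\ge3$. Let
$K$ be a fiber of $\fa_v:M\to X\times\widehat X$.
\begin{enumerate}
\item[(1)] $K$ is deformation equivalent to $K_{n-1}$. It is simply connected,
and $H^0(K,\Omega^2_K)$ is spanned by a symplectic form.
\item[(2)] Let $B_K$ be Beauville's bilinear form. Then
\[
\theta_v:(v^\perp,\langle\;\;,\;\;\rangle)\to(H^2(K,\Z),B_K)
\]
is a Hodge isometry.
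\end{enumerate}
\end{thm}

We do not assume that the members of $M$ are sheaves, that they lie in the heart
of a $t$-structure, or that $\Hom(E,F)=0$ for distinct members. Nor do we assume
that $M$ is K\"ahler. Example \ref{ex:nonkahler} gives a non-K\"ahler $M$, so the
theorems apply to spaces which are not Bridgeland moduli spaces. The
corresponding result for K3 surfaces, which extends \cite[Thm. 8.1]{Y1}, is
Theorem \ref{thm:K3}.

Without compactness, we can still describe the birational type.

\begin{thm}\label{thm:component}
Let $X$ be an abelian or a K3 surface, $v$ a Mukai vector, and $S$ an irreducible
component of $\Spl(v)$. Let $\sigma$ be a general stability condition, and let
$v_1,\dots,v_s$ be the Mukai vectors of the Harder--Narasimhan factors of a
general member of $S$. Then taking these factors defines a birational map
\[
S\dashrightarrow M_\sigma(v_1)\times\dots\times M_\sigma(v_s).
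\]
\end{thm}

There are components of $\Spl(v)$, with $v$ primitive, whose general member is a
torsion free sheaf and whose irregularity is $8$ rather than $4$ (Example
\ref{ex:exotic}). Hence Theorem \ref{thm:deform} has no birational analogue for
arbitrary components. The closest earlier result that we know is
\cite[Thm. 4.14]{Y1}. It describes the general member of a component of the space
of simple sheaves, under the hypotheses that $v$ is primitive and that the
albanese variety is $X\times\widehat X$.

Let us explain the idea of the proof. A compact moduli space $M$ deforms together
with $\D(X)$ as long as $v$ remains algebraic. After two small deformations and a
Fourier--Mukai transform, we reach a twisted surface whose algebraic Mukai lattice
is {\it sparse}: two independent vectors of small non-negative square always have
a large product. On such a surface we prove that every simple object with Mukai
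vector $v$ is semi-stable for every stability condition. Hence the deformation of
$M$ maps onto the moduli space of semi-stable objects. If $v=mw$ with $m\ge2$,
that space contains points $A^{\oplus m}$, and these are not represented by any
simple object. So $v$ is primitive, and we can compare $M$ with a moduli space of
stable sheaves, to which \cite{Y1} applies. Thus Yoshioka's theorems are an input
of our proof.

The use of deformations to identify moduli spaces goes back to \cite{GH} and
\cite{O}. Two special cases of automatic stability were known, and they suggested
our approach. A torsion free twisted sheaf is stable if its rank is the order of
the Brauer class (see \cite{Mr2}). Huybrechts, Macr\`\i\ and Stellari \cite{HMS}
showed that semi-rigid objects are stable when there are no spherical objects.

In section 1, we recall facts on simple objects and on stability conditions. In
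section 2, we study sparse lattices. Section 3 contains the deformation argument.
In section 4, we prove the three theorems and give the examples. The appendix
deals with K3 surfaces.

\section{Preliminaries}

{\it Notation.}
A {\it twisted surface} is a pair $(Y,\alpha)$ of an abelian surface or a
projective K3 surface $Y$ and a Brauer class $\alpha$. Its bounded derived
category is $\D(Y,\alpha)$. We write $\ext^i$ and $\hom$ for the dimensions of
$\Ext^i$ and $\Hom$. Serre duality reads $\Ext^i(E,F)\cong\Ext^{2-i}(F,E)^\vee$.

\subsection{Mukai lattice}

Choose a lift of $\alpha$ to a $\mu_r$-gerbe. Then twisted complexes have
rational Chern characters, and we set $v(E):=\ch(E)\sqrt{\td_Y}$. We have
$\chi(E,F)=-\langle v(E),v(F)\rangle$. These vectors lie in the twisted Mukai
lattice, an even unimodular lattice in $H^{ev}(Y,\Q)$ which is locally constant
in families (\cite{HS}, \cite{Y2}). We denote by $N(Y,\alpha)$ its intersection
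with $\Q\oplus\NS(Y)_\Q\oplus\Q\omega$. The signature of $N(Y,\alpha)$ is
$(2,\rho(Y))$.

\subsection{Moduli space of simple objects}\label{sub:spl}

Consider a projective family of twisted surfaces over a smooth variety $T$, and a
locally constant Mukai vector $v$ which is algebraic on every fiber. The simple
objects with Mukai vector $v$ are parametrized by an algebraic space
$\Spl_T(v)$, locally of finite type over $T$ \cite{L}. We shall use the following
generalization of Mukai's smoothness theorem.

\begin{thm}[{Perry \cite[Thm. 1.4]{P}}]\label{thm:smooth}
The morphism $\Spl_T(v)\to T$ is smooth.
\end{thm}

A fiber $\Spl(v)$ has dimension $\langle v^2\rangle+2$. Its tangent space at $E$
is $\Ext^1(E,E)$, with the symplectic form $(\xi,\eta)\mapsto\tr(\xi\circ\eta)$.

A universal complex $\cE$ exists on a $\mathbb G_m$-gerbe over $\Spl(v)$. Let $p$
be the projection along $Y$, and consider
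\[
-p_*\bigl(\ch(\cE)\sqrt{\td_Y}\,x^\vee\bigr),\qquad x\in H^*(Y,\Q).
\]
For $x\in v^\perp$, the component of degree $2$ descends to a class
$\theta_v(x)\in H^2(\Spl(v),\Q)$. For $x$ of odd degree, the component of degree
$1$ descends to $H^1(\Spl(v),\Q)$. We call the classes of these two kinds
{\it tautological}. By their definition, they extend to $\Spl_T(v)$ over a small
ball in $T$. By the Grothendieck--Riemann--Roch theorem, Fourier--Mukai
equivalences take tautological classes to tautological classes (cf.
\cite[Prop. 2.4]{Y1}).

Let $X$ be an untwisted abelian surface and $\mathcal F:\D(X)\to\D(\widehat X)$
the Fourier--Mukai functor of the Poincar\'e bundle. Fix $E_0$ with $v(E_0)=v$ and
set
\[
\fa_v(E):=\bigl(\det\mathcal F(E)\otimes\det\mathcal F(E_0)^\vee,\
\det E\otimes\det E_0^\vee\bigr)\in X\times\widehat X .
\]
The classes in $\fa_v^*H^1(X\times\widehat X,\Q)$ are the tautological classes of
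degree $1$. The group $X\times\widehat X$ acts on objects by translation and
tensor product. If $\langle v^2\rangle>0$, then $\fa_v$ is equivariant with
respect to an isogeny of $X\times\widehat X$. This is the computation of
\cite[sect. 4.1]{Y1}, which involves only determinants and so applies to
complexes.

\subsection{Stability conditions}\label{sub:stab}

Let $\Stab(Y,\alpha)$ be the distinguished connected component of the space of
stability conditions. For $\sigma\in\Stab(Y,\alpha)$, we write $Z_\sigma$ for the
central charge and $\phi_\sigma$ for the phase. We call $\sigma$ {\it general}, if
$Z_\sigma(u)$ and $Z_\sigma(u')$ are linearly independent over $\R$ for all
linearly independent $u,u'\in N(Y,\alpha)$. General stability conditions are
dense. We use the following known facts.

\begin{enumerate}
\item[(S1)] We have $Z_\sigma=\langle\Omega,\;\rangle$, where the real and
imaginary parts of $\Omega$ form a positively oriented basis of a positive
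definite plane in $N(Y,\alpha)_\R$. If $Y$ is abelian, or if $N(Y,\alpha)$ has no
vector of square $-2$, then every such $\Omega$ occurs (\cite{Br},
\cite[sect. 3]{HMS}).

\item[(S2)] For a fixed object, stability is an open condition on $\sigma$ and
semi-stability is a closed condition. For a fixed $\sigma$, stability and
semi-stability with a given phase are open in families, and a family of objects
has a relative Harder--Narasimhan filtration over a dense open subset of the base.
The stack $\cM_\sigma(u)$ of semi-stable objects with Mukai vector $u$ and a fixed
phase has a proper good moduli space $M_\sigma(u)$ (\cite{T}, \cite{MYY},
\cite{BM1}, \cite[sect. 4]{BM2}, \cite{AHH}). Different choices of the phase differ
by an even shift.

\item[(S3)] (Mukai's inequality.) If $E_1,\dots,E_s$ are the Harder--Narasimhan
factors of $E$, then $\sum_i\ext^1(E_i,E_i)\le\ext^1(E,E)$ (\cite{Mu2},
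\cite[sect. 2]{HMS}).

\item[(S4)] Let $\alpha=1$, let $\sigma$ be general, and let $w$ be primitive. If
$\langle w^2\rangle\ge0$, then $M_\sigma(w)$ is a non-empty projective manifold.
If $\langle w^2\rangle=0$, it is a surface of the same type as $Y$, and
$\cM_\sigma(lw)$ is the stack of twisted sheaves of length $l$ on this surface.
This stack is irreducible, and $M_\sigma(lw)$ is the symmetric product. If
$\langle w^2\rangle<0$ and $\cM_\sigma(lw)\ne\emptyset$, then $Y$ is a K3 surface
and $\cM_\sigma(lw)$ consists of one rigid object (\cite{MYY},
\cite[sect. 6, 7]{BM1}).
\end{enumerate}

A stable object $A$ satisfies $\langle v(A)^2\rangle=\ext^1(A,A)-2\ge-2$, and
$\langle v(A)^2\rangle\ge0$ if $Y$ is abelian. Non-isomorphic stable objects $A,B$
of the same phase satisfy
\begin{equation}\label{eq:nonneg}
\langle v(A),v(B)\rangle=\ext^1(A,B)\ge0 .
\end{equation}

\begin{lem}\label{lem:sign}
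Assume that $Y$ is abelian or that $N(Y,\alpha)$ has no vector of square $-2$. If
$u,u'\in N(Y,\alpha)$ span a plane of signature $(1,1)$, then the function
$\im\bigl(Z_\sigma(u)\overline{Z_\sigma(u')}\bigr)$ takes both signs on
$\Stab(Y,\alpha)$.
\end{lem}

\begin{proof}
The function is non-zero at a general $\sigma$. Let $g$ be the reflection of
$N(Y,\alpha)_\R$ in a negative vector of the plane $\R u+\R u'$. It preserves the
orientation of positive definite planes. So by (S1), $Z_\sigma\circ g$ is the
central charge of some $\sigma'$. Since $g$ acts on $\R u+\R u'$ with determinant
$-1$, the values at $\sigma$ and $\sigma'$ are opposite.
\end{proof}

\subsection{Irreducibility}

For untwisted sheaves, the next result is due to Kaledin, Lehn and Sorger
\cite[Thm. 4.1, 4.4]{KLS}, who followed an idea of Mukai. We recall their proof,
because we need it for twisted complexes.

\begin{prop}\label{prop:irred}
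Let $w\in N(Y,\alpha)$ be primitive with $\langle w^2\rangle=2k>0$, and let
$m\ge1$. Assume that $\cM_\sigma(w)\neq\emptyset$, and that for $j\le m$ the
stable factors of all objects of $\cM_\sigma(jw)$ have Mukai vectors in $\Z w$.
Then $M_\sigma(mw)$ is normal and irreducible, and the stable objects are dense in
$\cM_\sigma(mw)$.
\end{prop}

\begin{proof}
Near a polystable object, the morphism $\cM_\sigma(mw)\to M_\sigma(mw)$ is
\'etale locally modelled on the representations of the preprojective algebra of
the $\Ext$-quiver \cite{D}. For every partition $m=m_1+\dots+m_t$ with $t\ge2$, we
have $1+km^2>\sum_i(1+km_i^2)$. By \cite[Thm. 1.2]{CB1}, the zero fiber of the
moment map is therefore irreducible, and its general point is a simple
representation. By \cite{CB2}, the quotient is normal. It remains to prove that
$M_\sigma(mw)$ is connected.

Suppose that a connected component $C$ consists of stable objects. We claim that
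$C=M_\sigma(mw)$. Otherwise choose $F\in C$ and a semi-stable object $G$ outside
$C$, and set $d:=\dim C=2km^2+2$. We have $\Hom(G,E)=\Hom(E,G)=0$ for all $E\in C$.
Hence $W_G:=\RHom_p(G,\cE)[1]$ is a twisted vector bundle of rank $d-2$ on $C$. We
pull back to the projective bundle $\mathbb P(W_G)\to C$, where the twist
disappears. There $c_d(W_G)=0$. The complex $W_F:=\RHom_p(F,\cE)[1]$ fails to be a
vector bundle exactly over the reduced point $F$, and \cite[Lem. 4]{Mr1} shows that
$c_d(W_F)$ is the class of the fiber over $F$. This class is not zero. But $W_F$ and
$W_G$ have the same Chern character, since $v(F)=v(G)$. The claim follows.

For $m=1$ we are done. Let $m\ge2$ and $A\in M_\sigma(w)$. Since $A^{\oplus m}$ is
not stable, the claim shows that every component meets the properly semi-stable
locus. This locus is the union of the images of
$M_\sigma(jw)\times M_\sigma((m-j)w)$, $0<j<m$. By induction these images are
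connected, and all of them contain $A^{\oplus m}$.
\end{proof}

\section{Twisted surfaces with a sparse lattice}

\begin{defn}
Let $b$ be a positive integer. An even lattice $N$ is {\it $b$-sparse}, if the
following conditions hold.
\begin{enumerate}
\item[(i)] $N$ has no vector of square $-2$.
\item[(ii)] If $u,u'\in N$ are linearly independent and
$\langle u^2\rangle,\langle u'^2\rangle\in[0,b]$, then $|\langle u,u'\rangle|>b$.
\end{enumerate}
\end{defn}

Vectors $u,u'$ as in (ii) span a plane of signature $(1,1)$.

\subsection{Simple objects are semi-stable}

In this subsection, we assume that $N(Y,\alpha)$ is $b$-sparse.

\begin{lem}\label{lem:nowall}
Let $F$ be a $\sigma$-semi-stable object with $\langle v(F)^2\rangle\le b$. Then
$\langle v(F)^2\rangle\ge0$, the Mukai vectors of the stable factors of $F$ are
proportional, and $F$ is semi-stable for every element of $\Stab(Y,\alpha)$.
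\end{lem}

\begin{proof}
Let $u_1,\dots,u_t$ be the Mukai vectors of the stable factors. By (i) and
\eqref{eq:nonneg}, all the numbers $\langle u_i,u_j\rangle$ are non-negative. Their
sum is $\langle v(F)^2\rangle$, so they lie in $[0,b]$. By (ii), the $u_i$ are
proportional. Hence near $\sigma$ the factors remain stable and keep a common
phase, and $F$ remains semi-stable. Thus the set of stability conditions for which
$F$ is semi-stable is open. It is also closed.
\end{proof}

\begin{prop}\label{prop:automatic}
Let $E\in\D(Y,\alpha)$ be a simple object with $0<\langle v(E)^2\rangle\le b$. Then
$E$ is semi-stable for every $\sigma\in\Stab(Y,\alpha)$.
\end{prop}

\begin{proof}
If $F$ is a Harder--Narasimhan factor of $E$ for any stability condition, then
(S3) gives
\begin{equation}\label{eq:bound}
\langle v(F)^2\rangle=\ext^1(F,F)-2\hom(F,F)\le\ext^1(E,E)-2\le b .
\end{equation}
Fix one stability condition. Let $E_1,\dots,E_s$ be the factors of $E$, in order
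of decreasing phase, and set $v_i:=v(E_i)$. By Lemma \ref{lem:nowall},
$\langle v_i^2\rangle\in[0,b]$ and each $E_i$ is semi-stable for all $\sigma$. We
have to show that $s=1$.

(1) {\it The inequalities $\phi_\sigma(E_1)>\dots>\phi_\sigma(E_s)$ hold for all
$\sigma$.} They define a non-empty open subset of $\Stab(Y,\alpha)$. Suppose that
it has a boundary point $\sigma_0$. Then $\phi_{\sigma_0}(E_i)=\phi_{\sigma_0}(E_{i+1})$
for some $i$. The Harder--Narasimhan filtration of $E$ for $\sigma_0$ is obtained
by merging consecutive factors of equal phase. By \eqref{eq:bound}, Lemma
\ref{lem:nowall} applies to the merged factor, so $v_i$ and $v_{i+1}$ are
proportional. Then $\phi_\sigma(E_i)-\phi_\sigma(E_{i+1})$ is a continuous function
with integer values, hence constant. This is a contradiction.

(2) {\it If $i<j$ and $v_i,v_j$ are linearly independent, then
$\Ext^1(E_j,E_i)=0$.} Otherwise $\Hom(E_i,E_j[1])\ne0$ by Serre duality. Together
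with (1), this gives
\[
0<\phi_\sigma(E_i)-\phi_\sigma(E_j)\le1\quad\text{for all }\sigma .
\]
Hence $\im\bigl(Z_\sigma(v_i)\overline{Z_\sigma(v_j)}\bigr)\ge0$ for all $\sigma$.
By (ii), this contradicts Lemma \ref{lem:sign}.

(3) {\it All $v_i$ are proportional to $v(E)$.} Let $F_j$ be the $j$-th step of the
filtration. We claim that $F_j$ is a direct sum of objects $F_{j,L}$, indexed by
lines $L\subset N(Y,\alpha)_\Q$, where $F_{j,L}$ is an iterated extension of the
$E_i$ with $i\le j$ and $v_i\in L$. Assume this for $j-1$. By (2),
$\Ext^1(E_j,F_{j-1,L})=0$ unless $v_j\in L$, so the claim holds for $j$. Since
$E=F_s$ is indecomposable, only one line occurs.

(4) By (3), the phases of the $E_i$ differ by integers. So we can write
$E_i=G_i[k_i]$, where $k_1>\dots>k_s$ and the $G_i$ are semi-stable of the same
phase $\phi$. Take cohomology with respect to the heart given by the phases in
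$(\phi-1,\phi]$. Then $H^{-k_i}(E)=G_i$. As in \cite{BrM}, we use the spectral
sequence
\[
E_2^{p,q}=\bigoplus_k\Ext^p\bigl(H^k(E),H^{k+q}(E)\bigr)\Longrightarrow\Ext^{p+q}(E,E).
\]
By Serre duality, it is concentrated in $0\le p\le2$. Hence
$E_2^{1,q}=E_\infty^{1,q}$. The vectors $v(G_1)$ and $v(G_s)$ are positive
multiples of each other and have positive square. Therefore
\[
\ext^1(G_s,G_1)\ge\langle v(G_s),v(G_1)\rangle>0 .
\]
If $s>1$, we get $E_\infty^{1,q}\ne0$ for $q=k_s-k_1\le-1$. The identity of $E$
gives a non-zero element of $E_\infty^{0,0}$. Thus either $\hom(E,E)\ge2$, or $E$
has a non-zero self-extension of negative degree. Since $E$ is simple, $s=1$.
\end{proof}

\subsection{Construction of sparse lattices}

Let $X$ be an untwisted surface and $z\in N(X)$ a primitive isotropic vector of
positive rank. For a general $H$, the moduli space $Y:=M_H(z)$ is a surface of the
same type as $X$. A twisted universal family defines an equivalence
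\begin{equation}\label{eq:FM}
\D(X)\cong\D(Y,\alpha),
\end{equation}
and the induced isometry $N(X)\cong N(Y,\alpha)$ sends $z$ to $\omega$
(\cite{Mu2}, \cite{C}, \cite{Y2}). In particular, it identifies
$(z^\perp\cap N(X)_\Q)/\Q z$ with $\NS(Y)_\Q$.

\begin{lem}\label{lem:lattice}
Assume that $\rho(X)\ge4$. Let $w\in N(X)$ satisfy $\langle w^2\rangle=2k>0$, and
let $b$ be a positive integer. Then there are a vector $z$ as above with
$\langle w,z\rangle\ne0$, and a vector $y\in z^\perp\cap N(X)_\Q$ whose image in
$\NS(Y)_\Q$ is ample, such that
\[
N:=(\Q w+\Q y+\Q z)\cap N(X)
\]
is $b$-sparse.
\end{lem}

\begin{proof}
Choose a prime $\ell>b^2$ which does not divide $2k\disc N(X)$, and such that $-k$
is not a square modulo $\ell$. There are infinitely many such primes, since $-k<0$.
The orthogonal complement of $w$ in $N(X)\otimes\Z_\ell$ is unimodular of rank at
least $5$. So it contains two orthogonal hyperbolic planes, with standard bases
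$e_1,f_1$ and $e_2,f_2$. We set
\[
y_0:=e_1+\ell f_1,\qquad z_0:=\ell w+e_2-\ell^2kf_2 .
\]
Then $\langle z_0^2\rangle=\langle y_0,z_0\rangle=0$ and
$\langle w,z_0\rangle=2k\ell$. The vectors $w$, $y_0$, $z_0-\ell w$ form an
orthogonal basis of a direct summand of $N(X)\otimes\Z_\ell$. Its Gram matrix is
\begin{equation}\label{eq:gram}
\operatorname{diag}(2k,\ 2\ell,\ -2k\ell^2).
\end{equation}

The vectors $r(1+\xi+\frac{(\xi^2)}2\omega)$, with $r\in\Q^\times$ and
$\xi\in\NS(X)_\Q$, are dense in the $\ell$-adic isotropic cone. Choose such a vector
$z'$ close to $z_0$, and let $z$ be the primitive vector of positive rank in $\Q z'$.
This determines $Y$. The hyperplane $z^\perp$ contains $\ell$-adic vectors close to
$y_0$, and the real vectors of $z^\perp$ with ample image form a non-empty open set.
By weak approximation in the vector space $z^\perp\cap N(X)_\Q$, there is a rational
$y\in z^\perp$ which is $\ell$-adically close to $y_0$ and has ample image. Since
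$\langle w,z\rangle\neq0$ and $\langle y^2\rangle>0$, the lattice $N$ has signature
$(2,1)$. If the approximations are close enough, then $N\otimes\Z_\ell$ is isometric
to \eqref{eq:gram}.

For $u\in N$ we then have $\langle u^2\rangle\equiv2ka^2 \bmod\ell$ for some integer
$a$. By the choice of $\ell$, this is not $-2$. So (i) holds.

Let $u,u'$ be as in (ii), and suppose that $|\langle u,u'\rangle|\le b$. Set
$\Delta:=\langle u^2\rangle\langle u'^2\rangle-\langle u,u'\rangle^2$. The form on
$N/\ell N$ has rank $1$, so $\ell$ divides $\Delta$. Since $|\Delta|\le b^2<\ell$, we
get $\Delta=0$. A space of signature $(2,1)$ has no totally isotropic plane, so we may
assume that $\langle u^2\rangle>0$. The radical of $\Q u+\Q u'$ is an isotropic line
in $u^\perp\subset N_\Q$. Hence $u^\perp$ is a hyperbolic plane, and
$\disc N=-\langle u^2\rangle$ modulo rational squares. But $0<\langle u^2\rangle<\ell$,
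while the $\ell$-adic valuation of $\disc N$ is $3$. This contradiction proves (ii).
\end{proof}

\section{Deformation of compact families}

\subsection{Complete families}

Since $\Spl_T(v)$ is not separated, it is not clear that a compact open subspace of
one fiber deforms to open subspaces of the nearby fibers. So we work with a wider
notion.

\begin{defn}
A {\it complete family} with Mukai vector $v$ is a compact connected complex manifold
$M$ with an \'etale holomorphic map $M\to\Spl(v)$. We denote the object attached to
$x\in M$ by $E_x$. The family is {\it orthogonal}, if $\Ext^i(E_x,E_y)=0$ for all
$x\ne y$ and $i\le0$.
\end{defn}

Explicitly, let $V\to\Spl(v)$ be an \'etale atlas. The map is given by an open
covering $M=\bigcup U_i$ and open embeddings $g_i:U_i\to V^{an}$, such that
$(g_i,g_j)$ lifts to a holomorphic map $U_i\cap U_j\to(V\times_{\Spl(v)}V)^{an}$. The
lift is unique, because $\Spl(v)$ is an algebraic space. A compact moduli space of
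simple objects is a complete family. If its members are stable of the same phase, or
are Gieseker stable sheaves, then it is orthogonal.

\begin{lem}\label{lem:extend}
In the situation of Theorem \ref{thm:smooth}, let $M$ be a complete family on the
fiber over $0\in T$. Then there are a ball $B\subset T$ around $0$, a smooth proper
family $\{M_t\}_{t\in B}$ with $M_0=M$, and an \'etale map over $T$ from its total
space to $\Spl_T(v)$ which extends the given one. The tautological classes of the
complete families $M_t$ are locally constant in $t$. If $M$ is orthogonal, then so is
$M_t$ for $t$ near $0$.
\end{lem}

\begin{proof}
Let $V$ be an \'etale atlas of $\Spl_T(v)$. It is smooth over $T$ by Theorem
\ref{thm:smooth}. We describe $M$ by finitely many charts $g_i:U_i\to V_0^{an}$. The
two projections $V\times_{\Spl_T(v)}V\to V$ are \'etale. Hence the lift of
$(g_i,g_j)$ extends uniquely to a germ of a section of the first projection along
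$g_i(U_i\cap U_j)$. Composing with the second projection, we extend $g_jg_i^{-1}$ to a
germ of a biholomorphic map over $T$. By uniqueness, these germs satisfy the cocycle
condition. Shrink the $U_i$ to relatively compact subsets which still cover $M$. Then
sufficiently thin neighborhoods of these sets in $V^{an}$ glue to a Hausdorff
manifold, which is smooth over $T$ and has $M$ as its fiber over $0$. Since $M$ is
compact, a smaller neighborhood of $M$ is proper over a ball $B$. The tautological
classes are restrictions of classes on the total space, so they are locally constant.

Assume that $M$ is orthogonal, and set $d:=\dim M$. Outside any given neighborhood of
the diagonal, the required vanishing persists for small $t$, by semi-continuity and
compactness. Near a point $(x_0,x_0)$ of the diagonal of $M$, the groups
$\Ext^i(E_x,E_y)$ for $x,y\in M_t$ are computed by a complex
\[
\cO\overset{\lambda}{\longrightarrow}\cO^{\oplus d}\longrightarrow\cO
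\]
in degrees $0,1,2$, whose differentials vanish at $(x_0,x_0)$. The derivative of
$\lambda$ with respect to $y$ is the Kodaira--Spencer map, which is an isomorphism.
So the zero locus of $\lambda$ is smooth of codimension $d$. It contains the relative
diagonal, and hence coincides with it near $(x_0,x_0)$.
\end{proof}

\begin{lem}\label{lem:reference}
Let $X$ be an untwisted surface, and let $w\in N(X)$ be primitive with
$\langle w^2\rangle>0$. Then there is an orthogonal complete family $R$ with Mukai
vector $w$, which is the image under a Fourier--Mukai equivalence of a moduli space
$M_H(w')$ of stable sheaves of positive rank on an untwisted surface.
\end{lem}

\begin{proof}
If $\rk w>0$, we take $M_H(w)$ for a general $H$. It is non-empty and connected by
\cite[Thm. 0.1, 8.1]{Y1}. If $\rk w<0$, we apply a shift. If $\rk w=0$, then
$(c_1(w)^2)>0$, and after tensoring by a line bundle the coefficient of $\omega$ in $w$
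is non-zero. The functor $\mathcal F$ in the abelian case, or the spherical twist by
$\cO_X$ in the K3 case, then makes the rank non-zero.
\end{proof}

\subsection{Comparison with stable sheaves}

\begin{thm}\label{thm:compare}
Let $X$ be an abelian or a projective K3 surface. Let $M$ be a complete family on $X$
with Mukai vector $v$, where $\langle v^2\rangle>0$.
\begin{enumerate}
\item[(1)] $v$ is primitive.
\item[(2)] Let $R$ be an orthogonal complete family with Mukai vector $v$. Then there
are deformations $M'$ of $M$ and $R'$ of $R$, and a finite \'etale map $\pi:M'\to R'$.
Under parallel transport, $\pi^*$ takes each tautological class of $R$ to the
corresponding class of $M$. Both $M'$ and $R'$ are obtained by two successive
deformations, each of which can be taken arbitrarily small.
\item[(3)] If $M$ is orthogonal, then we can take $\pi$ to be an isomorphism.
\end{enumerate}
\end{thm}

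\begin{proof}
Write $v=mw$ with $w$ primitive and $m\ge1$, and set $b:=\langle v^2\rangle$. Let $R$
be an orthogonal complete family with Mukai vector $w$. One exists by Lemma
\ref{lem:reference}. We shall deform $M$ and $R$ at the same time.

(I) {\it Raising the Picard number.} Take an algebraic family of polarized surfaces
over a smooth base which is locally universal among the deformations of $X$ that keep
$\NS(X)$ algebraic. Its period map is a local isomorphism to the space of oriented
positive planes in $\NS(X)^\perp\otimes\R$. Rational planes are dense in this space.
Hence there are fibers $X_1$ arbitrarily close to $X$ whose Picard number is maximal,
that is, $4$ or $20$. By Lemma \ref{lem:extend}, $M$ and $R$ deform to complete
families $M_1$ and $R_1$ on such an $X_1$, and $R_1$ is orthogonal.

(II) {\it Passing to a sparse lattice.} We apply Lemma \ref{lem:lattice} to $X_1$,
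$w$ and $b$. By \eqref{eq:FM}, we regard $M_1$ and $R_1$ as complete families on
$(Y,\alpha)$, and $N$ as a primitive sublattice of $N(Y,\alpha)$. Let $h$ be an ample
divisor on $Y$ which is proportional to the image of $y$.

On $(Y,\alpha)$, the rank of $w$ is $r:=-\langle w,z\rangle\ne0$. The determinant of a
member of $R_1$ is an $\alpha^r$-twisted line bundle. It defines a lift of $\alpha$ to a
$\mu_{|r|}$-gerbe for which $c_1(w)=0$. For this lift we have
\[
N_\Q=\Q\oplus\Q h\oplus\Q\omega .
\]
Take a locally universal algebraic family $\{(Y_t,h)\}_{t\in T}$ of polarized
deformations of $(Y,h)$. After replacing $T$ by an \'etale neighborhood of the base
point, the gerbe extends to the family. We obtain twisted surfaces $(Y_t,\alpha_t)$, on
each of which $N$ is algebraic. For a very general $t$ we have $\NS(Y_t)_\Q=\Q h$, and
therefore $N(Y_t,\alpha_t)=N$. We choose such a $t$ close to the base point. By Lemma
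\ref{lem:extend}, $M_1$ and $R_1$ deform to complete families $M'$ and $R'$ on
$(Y_t,\alpha_t)$, and $R'$ is orthogonal.

Fix $\sigma\in\Stab(Y_t,\alpha_t)$. By Proposition \ref{prop:automatic}, all members of
$M'$ and of $R'$ are $\sigma$-semi-stable. By (S2), the phase is constant on each
family. An even shift does not change tautological classes, so we may assume that the
two phases agree. By Lemma \ref{lem:nowall} and the existence of $R'$, Proposition
\ref{prop:irred} applies to $\sigma$, $w$ and $m$.

(III) {\it $v$ is primitive.} Consider the holomorphic map $f:M'\to M_\sigma(v)$. The
stable objects are dense in $\cM_\sigma(v)$, and $M'\to\Spl(v)$ is \'etale. So the image
of $f$ contains a non-empty open subset of the stable locus. The image is a closed
analytic subset, because $M'$ is compact. Since $M_\sigma(v)$ is irreducible, $f$ is
surjective.

Let $A$ be a member of $R'$. Then $M'$ has a member $E$ whose $m$ stable factors are all
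isomorphic to $A$. The composition $E\twoheadrightarrow A\hookrightarrow E$ is a
non-zero endomorphism. Since $E$ is simple, it is invertible. Hence $m=1$.

(IV) Now $M_\sigma(v)$ is a connected manifold of stable objects. The maps from $M'$
and $R'$ to it are \'etale and proper, so they are finite coverings. Distinct points of
an orthogonal family give non-isomorphic objects. Hence $R'\cong M_\sigma(v)$, and we
obtain $\pi:M'\to R'$. This is a map over $\Spl(v)$, so it respects tautological
classes. If $M$ is orthogonal, we can take $M'$ orthogonal by Lemma \ref{lem:extend}.
Then $\pi$ is an isomorphism.
\end{proof}

\section{Moduli spaces of simple objects on abelian surfaces}

\subsection{Irreducible components}

\begin{proof}[Proof of Theorem \ref{thm:component}]
By (S2), there is a dense open subspace $S^0\subset S$ over which, \'etale locally, the
universal complex has a relative Harder--Narasimhan filtration. Its factors define a
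morphism
\[
\zeta:S^0\to\prod_iM_\sigma(v_i).
\]
By (S4) and Proposition \ref{prop:irred}, each stack $\cM_\sigma(v_i)$ is irreducible.
Its general object $F$ is polystable and satisfies $\ext^1(F,F)=\dim M_\sigma(v_i)$.

(1) {\it $\zeta$ is dominant.} Let $E_i\in\cM_\sigma(v_i)$, and let $F_{j-1}$ be an
iterated extension of $E_1,\dots,E_{j-1}$. By Serre duality and the ordering of the
phases,
\begin{equation}\label{eq:top}
\Ext^p(E_j,F_{j-1})=\Hom(F_{j-1},E_j[2-p])^\vee=0\quad\text{for }p\ge2 .
\end{equation}
Hence in families the formation of $\Ext^1(E_j,F_{j-1})$ commutes with base change, and
every extension class at a point extends to a neighborhood. By induction on $j$, every
deformation of the factors of an object $E\in S^0$ is induced by a deformation of $E$
with its filtration. Small deformations of $E$ lie in $S^0$. Thus the factors of the
members of $S^0$ fill an open substack of $\prod_i\cM_\sigma(v_i)$. So $\zeta$ is
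dominant. After shrinking $S^0$, we may assume that all factors $E_i$ are general in the
above sense.

(2) {\it $\zeta$ is generically finite.} A tangent vector $\xi\in\Ext^1(E,E)$ of $S^0$
preserves the filtration, and so induces classes $\xi_i\in\Ext^1(E_i,E_i)$. The trace is
additive for filtered complexes. Hence
\[
\tr(\xi\circ\eta)=\sum_i\tr(\xi_i\circ\eta_i).
\]
The left side is non-degenerate, so the map $\xi\mapsto(\xi_i)$ is injective. Therefore
$\dim S\le\sum_i\dim M_\sigma(v_i)$.

(3) {\it $\zeta$ is birational.} Fix general factors $E_1,\dots,E_s$. We claim that their
iterated extensions are parametrized by an affine space. Assume that the possible
$F_{j-1}$ are parametrized by an affine space. By \eqref{eq:top}, the groups
$\Ext^1(E_j,F_{j-1})$ are the fibers of a coherent sheaf on it. The total space of a
trivial bundle which surjects onto this sheaf parametrizes the possible $F_j$. This proves
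the claim. The fiber of $\zeta$ is the image of an open subset of this affine space, so it
is irreducible. By (2), it is one point.
\end{proof}

\begin{ex}\label{ex:exotic}
Let $X$ be an abelian surface and $D$ an ample divisor with $(D^2)=2d$. Take
$P,Q\in\widehat X$, a general subscheme $W$ of length $d$, and a point $x\notin W$. Set
\[
E_1:=I_W(D)\otimes P,\qquad E_2:=I_x\otimes Q .
\]
Since $W$ is general, $\RHom(Q,E_1)=0$. Hence
$\RHom(E_2,E_1)=\RHom(\cO_x,E_1)[1]=\C[-1]$. In particular
$\Hom(E_2,E_1)=\Hom(E_1,E_2)=0$, and the unique non-split extension
\[
0\to E_1\to E\to E_2\to0
\]
is a simple sheaf. Its Mukai vector $v=2+D-\omega$ is primitive. The sheaves $E_1$ and
$E_2$ are the Harder--Narasimhan factors of $E$ for slope stability, so $E$ determines
them. Thus $E$ moves in a family of dimension
$(2d+2)+4=\langle v^2\rangle+2$. We get a component of $\Spl(v)$ which is birational to
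\[
(\widehat X\times\Hilb_X^d)\times(\widehat X\times X).
\]
Its irregularity is $8$. By Theorem \ref{thm:deform}, it contains no compact moduli
space.
\end{ex}

The following is a version for complexes of \cite[Thm. 4.14]{Y1}. The first half of the
proof follows the argument given there.

\begin{prop}\label{prop:generic}
Let $X$ be an abelian surface, and let $v$ be primitive with $\langle v^2\rangle>0$. Let
$S$ be a component of $\Spl(v)$ such that a smooth proper model of $S$ has irregularity
at most $4$. Then a general member of $S$ is stable for some general stability condition.
\end{prop}

\begin{proof}
Fix a general $\sigma$ and apply Theorem \ref{thm:component}. If
$\langle v_i^2\rangle>0$, then $M_\sigma(v_i)$ maps onto $X\times\widehat X$ by section
\ref{sub:spl}. If $\langle v_i^2\rangle=0$, then it maps onto an abelian surface by (S4).
Hence either $s=1$, or $s=2$ and both $v_i$ are isotropic. In the first case a general
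member is $\sigma$-semi-stable, and so it is $\sigma$-stable.

In the second case, write $v_i=l_iw_i$ with $w_i$ primitive and $l_i>0$. Comparing
dimensions, we get
\[
2l_1l_2\langle w_1,w_2\rangle+2=2l_1+2l_2 .
\]
Hence $\langle w_1,w_2\rangle=1$, and $l_1=1$ or $l_2=1$. We treat the case $l_1=1$. In
the other case one argues with quotients instead of subobjects. A general $E\in S$ fits in
a triangle
\[
A\to E\to B_1\oplus\dots\oplus B_{l_2}\to A[1],
\]
where $A$ and the $B_j$ are $\sigma$-stable, $v(A)=w_1$, $v(B_j)=w_2$, and the $B_j$ are
pairwise non-isomorphic. Since $E$ is indecomposable, every component $B_j\to A[1]$ is
non-zero.

The objects $A$ and $B_j$ are stable for all stability conditions. Indeed, at a boundary
point of the locus where one of them is stable, \eqref{eq:nonneg} shows that its stable
factors have pairwise orthogonal isotropic Mukai vectors. Their central charges lie on one
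ray, and the kernel of the central charge is negative definite by (S1). So these vectors
are proportional, which is impossible because $w_i$ is primitive.

Since $\Ext^1(B_j,A)$ and $\Ext^1(A,B_j)$ are non-zero, we have
$|\phi_\tau(A)-\phi_\tau(B_j)|<1$ for all $\tau\in\Stab(X)$. This difference does not
depend on $j$. By Lemma \ref{lem:sign}, the open set where
$\phi_\tau(A)<\phi_\tau(B_j)$ is not empty. It does not contain $\sigma$, so it has a
boundary point $\sigma_0$. Then $E$ is $\sigma_0$-semi-stable, with stable factors
$A,B_1,\dots,B_{l_2}$. Every non-zero subobject of $E$ of the same phase contains $A$,
because no $B_j$ lifts to $E$. So a proper one has Mukai vector $w_1+jw_2$ with $j<l_2$.
It follows that $E$ is stable for a general $\tau$ near $\sigma_0$ with
$\phi_\tau(A)<\phi_\tau(B_j)$. Stability is open in families, and the proposition follows.
\end{proof}

\subsection{Proof of Theorems \ref{thm:deform} and \ref{thm:period}}

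\begin{proof}[Proof of Theorem \ref{thm:deform}]
Assertion (1) is Theorem \ref{thm:compare} (1). Let $R$ be the family of Lemma
\ref{lem:reference} for $v$. Fourier--Mukai functors are compatible with $\theta_v$ and
$\fa_v$ (\cite[Prop. 2.4, 4.9]{Y1}). So by \cite[Thm. 0.1, 0.2]{Y1}, assertions (2) and (3)
and Theorem \ref{thm:period} hold for $R$. In particular, $\fa_v$ induces an isomorphism
$\pi_1(R)\cong\pi_1(X\times\widehat X)\cong\Z^8$.

Let $\pi:M'\to R'$ be the covering of Theorem \ref{thm:compare} (2). It identifies
$\pi_1(M)$ with a subgroup of $\pi_1(R)$ of index $\deg\pi$, and it respects the
tautological classes of degree $1$. Hence
\begin{equation}\label{eq:index}
\fa_{v*}:\pi_1(M)\to\pi_1(X\times\widehat X)\quad\text{is injective of index }\deg\pi .
\end{equation}
In particular $b_1(M)=8$. A smooth proper algebraic space has a Hodge decomposition, so
the irregularity of $M$ is $4$. By Proposition \ref{prop:generic}, a general member of $M$
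is stable for a general $\sigma$ in a suitable chamber. Thus $M$ and $M_\sigma(v)$ have a
common dense open subspace. This proves (4).

The family $M_\sigma(v)$ is complete and orthogonal. By Theorem \ref{thm:compare} (3) and
\eqref{eq:index}, applied to $M_\sigma(v)$, the map $\fa_v$ induces an isomorphism
$\pi_1(M_\sigma(v))\cong\pi_1(X\times\widehat X)$. The fundamental group of the common open
subspace surjects onto that of $M_\sigma(v)$. Hence the map \eqref{eq:index} is surjective
for $M$ as well. So $\deg\pi=1$ and $M'\cong R'$, which proves (3).

Since $\fa_v$ induces an isomorphism on $H_1(\;\cdot\;,\Z)$, it is the albanese map of $M$.
The action of $X\times\widehat X$ on $\Spl(v)$ gives commuting holomorphic vector fields on
$M$. By section \ref{sub:spl}, they lift a basis of the invariant vector fields on
$X\times\widehat X$. Since $M$ is compact, their flows are defined for all time and
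trivialize $\fa_v$ locally. This proves (2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:period}]
The Hodge decomposition and the Hodge numbers persist under small deformations
\cite[sect. 9.3]{V}. Hence the albanese maps of small deformations of $M$ and of $R$ vary
holomorphically and remain submersions. We take the deformations in Theorem
\ref{thm:compare} small enough for this to hold. The isomorphism $M'\cong R'$ identifies the
fibers of the albanese maps. So $K$ is deformation equivalent to a fiber $K_R$ of
$\fa_v:R\to X\times\widehat X$, and the resulting diffeomorphism $K\cong K_R$ commutes with
$\theta_v$.

By \cite[Thm. 0.2]{Y1} for $K_R$, the manifold $K$ is deformation equivalent to $K_{n-1}$
and simply connected, and $\theta_v:v^\perp\to H^2(K,\Z)$ is bijective. Moreover the Fujiki
relation
\begin{equation}\label{eq:fujiki}
\int_K\theta_v(x)^{2n-2}=c\,\langle x^2\rangle^{n-1},\qquad x\in v^\perp\otimes\C,
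\end{equation}
holds with a constant $c>0$.

The map $\theta_v$ is defined by an algebraic class, so it is an isomorphism of Hodge
structures. Thus $H^0(K,\Omega_K^2)$ is spanned by $\varphi:=\theta_v(\varphi_X)$, where
$\varphi_X$ is a non-zero holomorphic $2$-form on $X$. Applying \eqref{eq:fujiki} to
$\varphi_X+\overline\varphi_X$, we see that $\varphi^{n-1}\ne0$. The canonical bundle of $K$
is trivial, because $M$ is symplectic and $K$ has trivial normal bundle. Hence
$\varphi^{n-1}$ has no zeros, and $\varphi$ is symplectic. Finally, $B_K$ is characterized as
the primitive integral form which satisfies the Fujiki relation and is positive on
$\varphi+\overline\varphi$. Therefore $\theta_v$ is an isometry.
\end{proof}

\subsection{A non-K\"ahler moduli space}

Yoshioka \cite[sect. 4.4]{Y1} constructed non-K\"ahler symplectic manifolds by flopping one
of several disjoint projective spaces in a fiber of $\fa_v$. To obtain an open subspace of
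$\Spl(v)$ in a similar way, we need a wall whose exceptional locus in the whole moduli space
is disconnected. Bayer and Macr\`\i\ found such walls on K3 surfaces \cite[sect. 14]{BM2},
and we adapt their construction.

\begin{ex}\label{ex:nonkahler}
Let $X$ be an abelian surface with $\NS(X)=\Z H$ and $(H^2)=4$. We set
\[
\tau:=1+H+3\omega,\qquad u_j:=-1+j\tau\quad(0\le j\le3),\qquad v:=1+3H+9\omega .
\]
Then $v=2u_0+3\tau=u_0+u_3=u_1+u_2$ and $\langle v^2\rangle=18$. The lattice
$L:=\Z\tau+\Z u_0$ is primitive in $N(X)$, and
\[
\langle(x\tau+yu_0)^2\rangle=2x(3y-x).
\]
By Lemma \ref{lem:sign}, there is a stability condition $\sigma_0$ whose central charge maps
$L$ to a real line. The Mukai vector of a $\sigma_0$-stable object with the same phase as $v$
lies in $L$ and satisfies $0\le x\le3y$. In particular $y\ge1$. Hence all
$\sigma_0$-semi-stable objects with Mukai vector $u_j$ are stable, and they exist by (S4). A
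properly semi-stable object with Mukai vector $v$ has exactly two stable factors, of type
$(u_0,u_3)$ or $(u_1,u_2)$. The two types form disjoint closed subsets of $M_{\sigma_0}(v)$.

For $i+j=3$, let $P_{ij}$ be the space of non-split extensions $A\to E\to B$, where $A$ and
$B$ are $\sigma_0$-stable with $v(A)=u_i$ and $v(B)=u_j$. Since
$\langle u_0,u_3\rangle=9$ and $\langle u_1,u_2\rangle=5$, these spaces are
$\mathbb P^8$-bundles and $\mathbb P^4$-bundles. Let $M^s$ be the $\sigma_0$-stable locus. The
moduli spaces on the two sides of the wall are
\[
M_+=M^s\sqcup P_{03}\sqcup P_{12},\qquad M_-=M^s\sqcup P_{30}\sqcup P_{21}.
\]
We set
\[
M:=(M_+\setminus P_{12})\cup(M_-\setminus P_{30})=M^s\sqcup P_{03}\sqcup P_{21}.
\]
This is a connected open subspace of $\Spl(v)$. Locally over $M_{\sigma_0}(v)$ it coincides
with $M_+$ or with $M_-$, so it is proper. By Theorem \ref{thm:deform}, it is deformation
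equivalent to $\widehat X\times\Hilb_X^9$.

Let $l_{ij}$ be a line in a fiber of $P_{ij}$. Over it, the universal complex is an extension
of $B\boxtimes\cO$ by $A\boxtimes\cO(1)$. Hence $\theta_v(x)$ has degree
$\langle x,u_i\rangle$ on $l_{ij}$. Since $u_0+3u_2=2v$, the effective cycle
$l_{03}+3l_{21}$ has degree $0$ on $\theta_v(v^\perp)$. It is also contracted by $\fa_v$. By
\cite[Thm. 4.1]{Y1} and the isomorphism $M'\cong R'$ of section 4.2, the space $H^2(M,\Q)$ is
spanned by $\theta_v(v^\perp)$ and the image of $\fa_v^*$. So this cycle is homologically
trivial over $\Q$, and $M$ is not K\"ahler.
\end{ex}

\begin{rem}
By this example, ``a general member'' cannot be replaced by ``every member'' in Theorem
\ref{thm:deform} (4). We do not know whether this replacement is possible when $M$ is
projective.
\end{rem}

\section{Appendix: Compact moduli spaces of simple objects on K3 surfaces}

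For K3 surfaces no condition on the albanese map has to be checked, and the result holds for
all complete families.

\begin{thm}\label{thm:K3}
Let $X$ be a projective K3 surface and $v$ a Mukai vector with $\langle v^2\rangle=2n>0$. Let
$M$ be a complete family with Mukai vector $v$.
\begin{enumerate}
\item[(1)] $v$ is primitive, and $M$ is deformation equivalent to $\Hilb_X^{n+1}$.
\item[(2)] If $M\subset\Spl(v)$ is a compact moduli space of simple objects, then
$\theta_v:v^\perp\to(H^2(M,\Z),B_M)$ is a Hodge isometry.
\item[(3)] If moreover $M$ is projective, then it is isomorphic as a variety to
$M_\sigma(v)$ for some $\sigma\in\Stab(X)$.
\end{enumerate}
\end{thm}

\begin{proof}
By Theorem \ref{thm:compare} (1), $v$ is primitive. Let $R$ be the family of Lemma
\ref{lem:reference}. By \cite[Thm. 8.1]{Y1}, it is deformation equivalent to $\Hilb_X^{n+1}$,
and hence simply connected. So the covering $\pi:M'\to R'$ of Theorem \ref{thm:compare} (2) is
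an isomorphism. This proves (1).

The map $\theta_v$ is a Hodge isometry for $R$ (\cite{O}, \cite{Y1}; see
\cite[sect. 6]{BM1}), and $\pi$ commutes with $\theta_v$. Hence (2) follows as in the proof of
Theorem \ref{thm:period}.

Assume that $M$ is projective, and mark $M$ and $R$ by $\theta_v$. Since the deformations $M'$
and $R'$ can be taken arbitrarily small, the two marked irreducible symplectic manifolds cannot
be separated in their moduli space. By \cite[Thm. 4.3]{Hu}, they are birational. The variety $R$
is a Bridgeland moduli space with Mukai vector $v$. By \cite[Thm. 1.2]{BM2}, every smooth
projective birational model of $R$ with trivial canonical bundle is isomorphic to some
$M_\sigma(v)$. This proves (3).
\end{proof}

\end{document}
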